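\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[theorem]

\DeclareMathOperator{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceiling}[1]{\lceil #1 \rceil}

\title{Short proofs for long rainbow cycles and Hamiltonian cycles with many colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We give short, self-contained proofs of two theorems of Balogh and Molla on proper edge-colorings of $K_n$.
  The first is that there is a rainbow cycle of length $n - O(\sqrt{n}\log n)$.
  We build this cycle from a rainbow path forest using only a codegree estimate and the two-edge exchange
  from Ore's theorem, and the error term drops to $O(\sqrt{n\log n})$.
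  The second is that some Hamiltonian cycle has $n - O((\log n)^2)$ colors.
  Here we keep the swaps of the original proof and reduce their analysis to one linear recurrence.
\end{abstract}
\maketitle

\section{Introduction}

An edge-coloring of a graph is \textit{proper} if each color class is a matching,
and a subgraph is \textit{rainbow} if it has at most one edge of each color.

Maamoun \& Meyniel \cite{mm} found proper edge-colorings of $K_n$ with no rainbow Hamiltonian path.
Andersen \cite{A} predicted that it is always enough to give up one vertex.
\begin{conjecture}\label{andersen}
  Under any proper edge-coloring of $K_n$, some path on $n-1$ vertices is rainbow.
\end{conjecture}
Andersen also showed that there is always a Hamiltonian cycle with at least $n-\sqrt{2n}$ colors.
Balogh \& Molla \cite{bm} adapted the work of Hatami \& Shor \cite{hs} on Latin squares
to obtain the following, with an unspecified constant in place of $16$.
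\begin{theorem}\label{ham}
  For $n \ge 3$, any proper edge-coloring of $K_n$ has a Hamiltonian cycle with at least $n - 16(\log n)^2$ colors.
\end{theorem}
Our proof of Theorem~\ref{ham} is a shortening of theirs.
The swaps and the underlying double count come from \cite{bm,hs}.
Those papers derive a two-parameter family of nonlinear inequalities and then study the integer sequences that satisfy it.
We avoid both steps by following a single set, which grows by a factor of $3/2$ whenever a suitable path is removed from a forest.

Progress on cycles that are themselves rainbow was slower.
Akbari, Etesami, Mahini \& Mahmoody \cite{aemm} reached length $n/2-1$, and
Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy \& Schelp \cite{grss} reached $(4/7-o(1))n$.
For paths, Gebauer \& Mousset \cite{gm} and Chen \& Li \cite{cl} obtained $(3/4-o(1))n$.
The first nearly spanning rainbow cycle, of length $n-24n^{3/4}$, is due to Alon, Pokrovskiy \& Sudakov \cite{aps},
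and Balogh \& Molla \cite{bm} refined their method to get $n - O(\sqrt n\log n)$.
Our main contribution is a simpler proof of this last result, with a slightly smaller error term.
\begin{theorem}\label{cycle}
  For all large $n$, any proper edge-coloring of $K_n$ has a rainbow cycle of length at least $n - 70\sqrt{n\log n}$.
\end{theorem}
Stronger bounds are now known.
For large $n$, Bowtell, Montgomery, M\"uyesser \& Pokrovskiy \cite{bmmp} recently proved Conjecture~\ref{andersen}
and found rainbow cycles of length $n-O(1)$.
Their argument is far longer, and rests on the semi-random method and on Montgomery's work \cite{M}
on the Ryser--Brualdi--Stein conjecture.
The only outside result needed here for Theorems~\ref{ham} and~\ref{cycle} is the Chernoff bound.

The outline of our proof of Theorem~\ref{cycle} is that of \cite{aps}:
reserve a random set of colors, find a large rainbow path forest in the other colors,
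and join its paths with reserved edges.
In \cite{aps,bm} one path is grown by rotations and is closed up in a separate step.
In \cite{bm} this takes three reserved graphs, each supplied by a theorem on the edge distribution of random color classes.

We instead work at the ends of all the paths at once.
If there are $r$ paths, then end segments of length $O(s/r)$ already contain $s$ vertices in total.
Provided that sets of size $s$ expand, the exchange from the proof of Ore's theorem \cite{ore}
then reduces the number of paths by one, and it shortens only two of these segments.
When $r=1$ the same exchange closes the cycle.
Starting from $s$ paths, we lose only $\sum_{r \le s} O(s/r) = O(s\log s)$ vertices.
The expansion that we need is weak enough to follow from degrees and codegrees alone.
Call an $n$-vertex graph an \textit{$s$-expander} if, for each set $X$ of at least $s$ vertices,
at least $2n/3$ vertices have two or more neighbors in $X$.
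\begin{theorem}\label{reserve}
  Let $n$ be large, let $s = \ceiling{\sqrt{n/\log n}}$, and let $K_n$ be properly edge-colored.
  Then some union of color classes forms a spanning subgraph $H$ such that
  \begin{enumerate}[label=(\alph*), noitemsep]
    \item $\Delta(H) \le 63\sqrt{n\log n}$, and
    \item deleting any $2s$ or fewer color classes from $H$ leaves an $s$-expander.
  \end{enumerate}
\end{theorem}

\subsection{Definitions and notation}

We write $\delta(G)$ and $\Delta(G)$ for the minimum and maximum degree of $G$.
A \textit{path forest} is a nonempty graph whose components are paths, where a single vertex counts as a path.
Its \textit{endpoints} are its vertices of degree at most one.
To \textit{orient} a path forest is to choose a direction along each of its paths.
For a set $C$ of colors, $y$ is a \textit{$C$-neighbor} of $x$ if $xy$ is an edge whose color lies in $C$.
In a proper edge-coloring, a vertex has at most $|C|$ such neighbors.
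Logarithms without a subscript are natural.

\section{Proof of Theorem~\ref{reserve}}

The version of the Chernoff bound below follows from \cite[Theorem~2.1]{jlr}.
\begin{lemma}[Chernoff bound]\label{chernoff}
  If $B$ is binomially distributed, $\Exp B \le \mu$ and $0<\varepsilon<1$, then
  \begin{equation*}
    \Prob(|B - \Exp B| \ge \varepsilon\mu) \le 2e^{-\varepsilon^2\mu/3}.
  \end{equation*}
\end{lemma}

Passing from codegrees to expansion by the Cauchy--Schwarz inequality is a standard device, see Thomason \cite{T}.
Codegrees in random unions of color classes have also been used before,
for example by Montgomery, Pokrovskiy \& Sudakov \cite{mps}.

\begin{proof}[Proof of Theorem~\ref{reserve}]
  Put $d = 60\sqrt{n\log n}$ and $p = d/n$, so that $d \ge p^2n = 3600\log n$.
  Place each color class in $H$ independently with probability $p$.
  The degree of a vertex in $H$ is binomial with mean $p(n-1)$.
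  By Lemma~\ref{chernoff}, it differs from this mean by $d/20$ or more with probability at most $2n^{-3}$.

  Now fix distinct vertices $x,y$ and consider the $n-2$ paths $xzy$ in $K_n$.
  Each has two different colors, and so lies in $H$ with probability $p^2$.
  A color occurs at most once at $x$ and at most once at $y$, so each of these paths shares a color with at most two others.
  We can therefore split them greedily into three families so that no two paths in a family share a color.
  The number of paths of a given family that lie in $H$ is binomial with mean at most $p^2n$.
  By Lemma~\ref{chernoff}, it exceeds its mean by $p^2n/20$ or more with probability at most $2n^{-3}$.
  The three means sum to $p^2(n-2)$.

  Since $\left(n + 3\binom n2\right)2n^{-3} < 1$, we can fix $H$ so that
  all degrees lie between $0.95d-1$ and $1.05d$, and any two vertices have at most $1.15p^2n = 1.15d^2/n$ common neighbors.
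  In particular, (a) holds.

  For (b), delete at most $2s$ color classes from $H$, which lowers each degree by at most $2s$.
  It is enough to consider a set $X$ of exactly $s$ vertices.
  Let $a(z)$ be the number of neighbors that $z$ has in $X$ in the remaining graph, and let $Z = \{z : a(z) \ge 2\}$.
  As $n \le sd/60$ and $s = o(d)$,
  \begin{equation*}
    \sum_{z \in Z}(a(z)-1) \ge \sum_{z \in V(H)} a(z) - n \ge s(0.95d - 1 - 2s) - n \ge 0.9sd.
  \end{equation*}
  Counting the common neighbors of ordered pairs in $X$ gives
  \begin{equation*}
    \sum_{z \in Z}(a(z)-1)^2 \le \sum_{z \in V(H)} a(z)(a(z)-1) \le 1.15s^2d^2/n.
  \end{equation*}
  By the Cauchy--Schwarz inequality, $|Z| \ge 0.81n/1.15 > 2n/3$.
\end{proof}

\section{Long rainbow cycles}

The first lemma is a form of Lemma~3.1 of \cite{aps}, whose method goes back to Andersen \cite{A}.
The proof is a condensed version of the one in \cite{aps}.
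\begin{lemma}\label{forest}
  Let $1 \le s \le n$ be integers.
  Every properly edge-colored $n$-vertex graph $G$ with $\delta(G) \ge n - D$ has a rainbow path forest
  with exactly $s$ paths that misses at most $D + n/s$ vertices.
\end{lemma}
\begin{proof}
  Among the rainbow path forests with exactly $s$ paths, let $F$ have the most vertices, and let $U = V(G)\setminus V(F)$.
  Orient $F$, let $v_1,\dotsc,v_s$ be the first vertices of its paths, and let $W$ be the set of its other vertices.
  For $x \in W$, let $e(x)$ be the edge of $F$ that enters $x$.
  Put $S_0 = \emptyset$. For $1 \le i \le s$, let $S_i$ consist of the neighbors $x \in U \cup W$ of $v_i$ such that
  the color of $v_ix$ either is absent from $F$ or is the color of $e(y)$ for some $y \in S_{i-1}\cap W$.
  The \textit{index} of a vertex of $S_1 \cup \dotsb \cup S_s$ is the least $i$ for which it lies in $S_i$.

  Suppose that some $x_1 \in U$ has an index $i_1$.
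  If the color of $v_{i_1}x_1$ occurs in $F$, then it is the color of $e(x_2)$ for some $x_2 \in W$ of index $i_2 < i_1$.
  Continuing in this way, we obtain vertices $x_1,\dotsc,x_m$ with indices $i_1 > \dotsb > i_m$ such that
  $v_{i_j}x_j$ has the color of $e(x_{j+1})$ for $j<m$, while the color of $v_{i_m}x_m$ is absent from $F$.
  These vertices are distinct because their indices are.
  Delete $e(x_2),\dotsc,e(x_m)$ from $F$ and add $x_1$ as a one-vertex path.
  There are now $s+m$ paths, with first vertices $v_1,\dotsc,v_s,x_1,\dotsc,x_m$.
  The $m$ edges $v_{i_j}x_j$ form a matching on these first vertices, so adding them gives a path forest with $s$ paths.
  It is rainbow and has more vertices than $F$, a contradiction.

  Hence every $S_i$ is contained in $W$.
  A neighbor $x$ of $v_i$ lies in $S_i$ unless it is one of $v_1,\dotsc,v_s$
  or $v_ix$ has the color of $e(y)$ for some $y \in W \setminus S_{i-1}$.
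  The coloring is proper, so
  \begin{equation*}
    |S_i| \ge (n-D) - s - (|W| - |S_{i-1}|) = |S_{i-1}| + |U| - D.
  \end{equation*}
  Thus $n \ge |S_s| \ge s(|U|-D)$.
\end{proof}

The next lemma serves both to join paths and to close the cycle.
\begin{lemma}\label{exchange}
  Let $1 \le r \le s \le n/100$ be integers.
  In a properly edge-colored $K_n$, let $F$ be a rainbow path forest with $r$ paths and at least $0.9n$ vertices,
  and let $H$ be a spanning $s$-expander that shares no color with $F$.
  Then $F \cup H$ has a rainbow subgraph, with at least $|V(F)| - 8s/r$ vertices and at most two edges of $H$,
  which is a path forest with $r-1$ paths if $r \ge 2$, and a cycle if $r = 1$.
\end{lemma}
\begin{proof}
  Let $q = \ceiling{3s/r} \le 4s/r$.
  If some path of $F$ has fewer than $q$ vertices, then $r \ge 2$ and we simply delete that path.
  So assume that there is no such path, and orient $F$.
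  If $r \ge 2$, divide the paths into two groups, each with at least $r/3$ paths.
  If $r=1$, let both groups consist of the only path.
  Let $X$ consist of the first $q$ vertices of each path in the first group,
  and let $Y$ consist of the last $q$ vertices of each path in the second group.
  Both sets have between $s$ and $4s$ vertices.

  Write each edge of $F$ as $zz^+$, where $z^+$ follows $z$.
  There are at most $n/3$ edges for which $z^+$ has no neighbor in $X$ in the graph $H$,
  at most $n/3$ for which $z$ has fewer than two neighbors in $Y$ in the graph $H$,
  and at most $16s$ that meet $X \cup Y$.
  Since $|E(F)| \ge 0.9n - s > 2n/3 + 16s$, some edge $zz^+$ is of none of these kinds.
  Pick $x \in X$ with $xz^+ \in E(H)$.
  There are at least two choices of $y \in Y$ with $zy \in E(H)$,
  so we can pick one for which $zy$ and $xz^+$ have different colors.

  Delete the vertices that precede $x$ on its path and those that follow $y$ on its path.
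  This removes fewer than $2q \le 8s/r$ vertices, all from $X \cup Y$, so the edge $zz^+$ survives.
  If $r=1$, what remains is a path from $x$ to $y$.
  If $r \ge 2$, then $x$ and $y$ lie on different paths.
  In either case we can concatenate the $r$ paths, each in its own direction and using $r-1$ temporary edges, into one path
  \begin{equation*}
    x, \dotsc, z, z^+, \dotsc, y.
  \end{equation*}
  Replacing $zz^+$ by $zy$ and $z^+x$ turns this path into the cycle
  \begin{equation*}
    x, \dotsc, z, y, \dotsc, z^+, x
  \end{equation*}
  on the same vertices.
  Apart from the temporary edges, this cycle is rainbow.
  If $r=1$ there are no temporary edges, and if $r \ge 2$ their removal leaves $r-1$ paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cycle}]
  Let $\ell = \sqrt{n\log n}$, and take $s$ and $H$ from Theorem~\ref{reserve}.
  Apply Lemma~\ref{forest} to $K_n - E(H)$ with $D = 63\ell+1$.
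  As $n/s \le \ell$, we get a rainbow path forest with $s$ paths that misses at most $64\ell+1$ vertices
  and shares no color with $H$.

  Now apply Lemma~\ref{exchange} for $r = s, s-1, \dotsc, 1$ in turn,
  and after each step delete from $H$ the color classes of the at most two edges of $H$ just used.
  Then $H$ never shares a color with the current forest.
  At most $2s$ classes are deleted, so $H$ remains an $s$-expander.
  The number of missed vertices never exceeds
  \begin{equation*}
    64\ell + 1 + \sum_{r=1}^{s}\frac{8s}{r} \le 64\ell + 1 + 8s(1+\log s) = (68+o(1))\ell \le 70\ell \le 0.1n.
  \end{equation*}
  Hence the lemma applies at every step, and the last step gives a rainbow cycle on at least $n-70\ell$ vertices.
\end{proof}

\section{Spanning rainbow path forests}

A spanning rainbow path forest of $K_n$ with $k$ paths has $n-k$ colors, and for $n\ge3$ it extends to a Hamiltonian cycle.
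So Theorem~\ref{ham} follows from the first statement below.
The second statement recovers the minimum degree version in \cite{bm}, where the term $D$ appears as $3D$.
\begin{theorem}\label{spanning}
  For $n \ge 3$, any proper edge-coloring of $K_n$ has a spanning rainbow path forest with at most $16(\log n)^2$ paths.
  Any properly edge-colored $n$-vertex graph $G$ with $\delta(G) \ge n-D$ has one with at most $16(\log n)^2 + D$ paths.
\end{theorem}
\begin{proof}
  The second statement follows from the first.
  By Vizing's theorem \cite{V}, a graph of maximum degree $\Delta$ has a proper edge-coloring with $\Delta+1$ colors,
  so the complement of $G$ can be properly colored with at most $D$ new colors.
  A rainbow path forest of the resulting $K_n$ has at most $D$ edges outside $G$, and we delete them.

  We now work in a properly edge-colored $K_n$.
  A \textit{link} of a rainbow path forest $F$, spanning or not, is an edge of $K_n$ that joins endpoints of two different paths of $F$.
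  If a link $e$ has the color of an edge $f$ of $F$, then passing to $F + e - f$ is called a \textit{swap}.
  The result is a rainbow path forest with the same vertices, the same colors and the same number of paths.
  Since $e$ and $f$ are disjoint, both vertices of $f$ are endpoints after the swap.

  Let $\mathcal S(F)$ be the set of forests that can be reached from $F$ by zero or more swaps.
  Let $A(F)$ be the set of all endpoints of these forests, and let $C(F)$ be the set of all colors of their links.
  Call $F$ \textit{stuck} if every color in $C(F)$ occurs in $F$.
  The two properties of stuck forests that we need are taken, with their proofs, from \cite{bm},
  where such forests are called swap-optimal.

  \begin{claim}\label{stuck}
    Let $F$ be a stuck forest with $j$ paths.
    \begin{enumerate}[label=(\alph*), noitemsep]
      \item We have $|C(F)| < |A(F)|$.
      \item If $j \ge 2$ and $x \in A(F)$, then there is a stuck forest $F'$ with $j-1$ paths such that
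        $A(F') \subseteq A(F)$, $C(F') \subseteq C(F)$, and every vertex of $A(F')$ is a $C(F)$-neighbor of $x$.
    \end{enumerate}
  \end{claim}
  \begin{proof}
    For each $\alpha \in C(F)$, some sequence of swaps starting at $F$ includes a swap in color $\alpha$.
    The first such swap deletes the edge of $F$ of color $\alpha$, so both vertices of that edge lie in $A(F)$.
    Thus $A(F)$ induces in $F$ a forest with at least $|C(F)|$ edges, which proves (a).

    For (b), among the forests in $\mathcal S(F)$ that have $x$ as an endpoint,
    choose one in which the path $P$ containing $x$ is shortest. Write this forest as $F' \cup P$, where $F'$ consists of its other paths.
    Suppose that $K \in \mathcal S(F')$ satisfies $K \cup P \in \mathcal S(F)$, and let $e$ be a link of $K$.
    As $F$ is stuck, $e$ has the color of some edge $f$ of $K \cup P$.
    If $f$ were on $P$, the swap would make $x$ an endpoint of a shorter path.
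    So $f$ lies in $K$, and $(K+e-f) \cup P \in \mathcal S(F)$.
    By induction on the number of swaps, every $K \in \mathcal S(F')$ satisfies $K \cup P \in \mathcal S(F)$
    and contains the colors of all of its links.
    Therefore $F'$ is stuck and both inclusions hold.
    Finally, if $y$ is an endpoint of such a forest $K$, then $xy$ is a link of $K \cup P$, so its color is in $C(F)$.
  \end{proof}

  Let $k$ be the least number of paths in a spanning rainbow path forest.
  A forest attaining this minimum is stuck, since a link with a new color would lead to one with $k-1$ paths.
  By Claim~\ref{stuck}(b), for each $1 \le j \le k$ there is a stuck forest $F$ with $j$ paths.
  Let $n_j$ be the least value of $|A(F)|$ over all of them.
  The same claim shows that $1 \le n_1 \le \dotsb \le n_k \le n$.
  Put $t = \floor{\log_{3/2} n}$.

  \begin{claim}\label{shrink}
    If $t < j \le k$, then $n_{j-t} < \frac56 n_j$.
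  \end{claim}
  \begin{proof}
    Let $N = n_j$ and suppose that $n_{j-t} \ge 5N/6$.
    Let $F_0$ be a stuck forest with $j$ paths and $|A(F_0)| = N$.
    We will apply Claim~\ref{stuck}(b) repeatedly to obtain stuck forests $F_1,\dotsc,F_t$, where $F_i$ has $j-i$ paths.
    Write $A_i = A(F_i) \subseteq A_0$, $C_i = C(F_i) \subseteq C_0$ and $d_i = |A_0 \setminus A_i|$.

    Suppose that $i<t$ and $F_i$ has been chosen.
    By Claim~\ref{stuck}(b), every vertex of $A_0$ has at least $n_{j-1} \ge 5N/6$ $C_0$-neighbors in $A_0$.
    In the same way every vertex of $A_i$ has at least $n_{j-i-1} \ge 5N/6$ $C_i$-neighbors, so $|C_i| \ge 5N/6$.
    Claim~\ref{stuck}(a) gives $|A_i| > |C_i|$ and $|C_0| < N$.
    Hence $A_0 \setminus A_i$ and $C_0 \setminus C_i$ each have at most $N/6$ elements,
    and every vertex of $A_0$ has at least $5N/6 - N/6 - N/6 = N/2$ $C_i$-neighbors in $A_i$.

    It follows that at least $d_iN/2$ edges with colors in $C_i$ join $A_0 \setminus A_i$ to $A_i$.
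    Since $|A_i| \le N$, some $x \in A_i$ has at least $d_i/2$ $C_i$-neighbors outside $A_i$.
    Let $F_{i+1}$ be the forest that Claim~\ref{stuck}(b) gives for $F_i$ and $x$.
    All vertices of $A_{i+1}$ are $C_i$-neighbors of $x$ inside $A_i$, so
    \begin{equation*}
      |A_{i+1}| \le |C_i| - d_i/2 \le |A_i| - 1 - d_i/2,
      \qquad\text{and hence}\qquad
      d_{i+1} \ge \tfrac32 d_i + 1.
    \end{equation*}
    After $t$ steps we have $d_t \ge (3/2)^{t-1} > 4n/9$.
    This is impossible, as $d_t \le N - n_{j-t} \le N/6$.
  \end{proof}

  Let $m = \floor{(k-1)/t}$.
  Applying Claim~\ref{shrink} $m$ times gives $n \ge n_k \ge (6/5)^m n_{k-mt} \ge (6/5)^m$.
  Since $n \ge 3$, we conclude that
  \begin{equation*}
    k \le (m+1)t \le (1 + \log_{6/5} n)\log_{3/2} n \le 16(\log n)^2. \qedhere
  \end{equation*}
\end{proof}

\end{document}
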